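\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cu}{{\mathcal U}}

\begin{document}

\title[Recognizing cluster categories]{A short proof of the recognition
theorem for cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

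\begin{abstract}
Keller and Reiten showed that an algebraic $2$-Calabi-Yau category over a
perfect field is a cluster category if it has a cluster tilting subcategory
$\ct$ with hereditary module category. We give a short proof. Its main point
is that the inclusion of $\ct$ has exactly one differential graded lift,
which is obtained from a single mapping cone. We need neither a formality
theorem nor the universal property of the triangulated orbit category. We
also need no presentation of $\ct$ by a quiver. As an application, we answer
a question of \v{S}\v{t}ov\'{\i}\v{c}ek-van Roosmalen on categories of
infinite rank.
\end{abstract}

\maketitle

\section{Introduction}

The cluster categories of \cite{BMRRT} (and of \cite{CCS} in type $A$) are
triangulated categories which model the acyclic cluster algebras of
Fomin-Zelevinsky \cite{FZ}. They are defined as orbit categories of derived
categories. Keller-Reiten \cite[Theorem~2.1]{KR08} found an intrinsic
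description: they are the algebraic $2$-Calabi-Yau categories $\cc$ having a
cluster tilting subcategory $\ct$ such that $\mod\ct$ is hereditary.

Two proofs are given in \cite{KR08}. The first one compares both categories
with the stable derived category of a differential graded (=dg) category,
which is then shown to be formal. The second, shorter one is due to Van den
Bergh and is written for finite quivers. He lifts the arrows of the quiver
to obtain a functor $F:\cd^b(\mod\ct)\to\cc$. He then constructs an
isomorphism by comparing resolutions, checks that it is equivariant, and
lifts it to bimodules using a Hochschild spectral sequence. Finally, he
passes to orbits by the universal property of the triangulated orbit
category. This property is a substantial result: it is stated in
\cite[section~9]{K05} and was proved in detail by Fan-Keller-Qiu \cite{FKQ}.
More recent approaches start by recovering $\cc$ as a Verdier quotient from
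a truncated dg endomorphism algebra, whose structure then has to be
determined. See Kalck-Yang \cite{KY} for trees, Hanihara \cite{H} for
non-Dynkin types, and Keller-Liu \cite{KL} and Tomonaga \cite{T} for results
beyond the hereditary case.

In this paper, we keep Van den Bergh's plan of factoring a functor $F$
through the orbit category, and we replace its technical steps by two
elementary constructions. The first is a mapping cone. By Serre duality, the
bimodule $(T,X)\mapsto\cc(X,T)$ has injective dimension at most one.
Therefore one cone shows both that the inclusion $\ct\to\cc$ has a dg lift
and that this lift is unique. Existence gives $F$, and uniqueness gives its
invariance up to quasi-isomorphism. The second construction is a sequential
colimit. It makes the invariance strict, so that the functor on the orbit
category is given by a formula. Apart from standard homological algebra and
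the basic facts on dg modules \cite{K94}, the proof only uses the
construction \cite{K05} of the triangulated structure which appears in the
statement.

Both proofs in \cite{KR08} use that $\ct$ is freely generated by a quiver or
a bimodule. Ours does not. This matters in infinite rank, where the theorem
includes categories $\ct$ without such a presentation
(section~\ref{ss:directed}). In section~\ref{s:higher}, we adapt the proof
to higher Calabi-Yau dimensions.

Besides the plan, we take from \cite{KR08} and its appendix the objectwise
isomorphism in step~1 of section~\ref{ss:proof}, the d\'evissage in step~3
and the deduction of the corollary. Realizing a module of dimension one by a
cone is the classical argument behind universal coefficient theorems, cf.\
\cite[section~9]{DSS}. The colimit is the usual telescope, which also
underlies Keller's definition of the dg orbit category.

\section{The main theorem and an application}

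\subsection{Statement}\label{ss:statement}
Let $k$ be a perfect field and $D=\Hom_k(?,k)$. Categories and functors are
$k$-linear. Let $\cc$ be the stable category of an essentially small
Frobenius category $\ce$, and let $S$ be its suspension. We assume that
$\cc$ is $\Hom$-finite, has split idempotents (see
section~\ref{ss:idempotents}) and is $2$-Calabi-Yau:
\[
D\cc(X,Y)\cong\cc(Y,S^2X)\quad\text{naturally in } X,Y\in\cc .
\]
Let $\ct\subset\cc$ be a cluster tilting subcategory and put
$hX=\cc(?,X)|\ct$. Thus $\ct$ is functorially finite, and $X\in\ct$ iff
$hSX=0$. Completing a right $\ct$-approximation of any $X\in\cc$, we get a
triangle
\begin{equation}\label{eq:triangle}
T_1\to T_0\to X\to ST_1,\qquad T_0,T_1\in\ct .
\end{equation}

We identify $\ct$ with the category of projectives in the abelian category
$\mod\ct$ of finitely presented $\ct$-modules. Suppose that $\mod\ct$ is
hereditary. The Serre functor $\Sigma$ of $\cd=\cd^b(\mod\ct)$ is the
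derived tensor product with the bimodule $D\ct$, so that
$\Sigma T=D\ct(T,?)$ for $T\in\ct$. Put $\Phi=S^{-2}\Sigma$. The
\emph{cluster category} $\cc_\ct$ is the orbit category $\cd/\Phi$. If
$\pi:\cd\to\cc_\ct$ denotes the projection, we have
\[
\cc_\ct(\pi X,\pi Y)=\bigoplus_{n\in\mathbb Z}\cd(X,\Phi^nY).
\]

\begin{theorem}[Keller-Reiten]
If $\mod\ct$ is hereditary, there is a triangle equivalence $\cc_\ct\to\cc$
which takes $\pi T$ to $T$ for each $T\in\ct$.
\end{theorem}

\begin{corollary}[Keller-Reiten]
Let $k$ be algebraically closed and let $Q$ be the quiver of $\ct$. If each
vertex of $Q$ is the source or the target of only finitely many paths, then
$\cc$ is triangle equivalent to the cluster category of $Q$.
\end{corollary}

Both statements are proved in section~\ref{s:proofs}, which is independent
of the rest of this section.

\subsection{Application: Directed cluster tilting subcategories}
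\label{ss:directed}
Let $k$ be algebraically closed. The category $\ct$ is \emph{directed} if it
has no cycle of non zero non invertible morphisms between indecomposables.
In \cite[section~1.1]{SvR}, \v{S}\v{t}ov\'{\i}\v{c}ek-van Roosmalen leave
open whether a directed $\ct$ determines $\cc$. They show in their
Theorem~1.1 that $\mod\ct$ is then hereditary. So the answer is yes: we have
$\cc\simeq\cc_\ct$.

This case falls under the statement in \cite{KR08}, but section~3.4 of that
paper writes $\ct$ as a tensor category, which is not always possible. For
example, let $\ind\ct$ be the linearization of the ordered set
\[
0<1<2<\cdots<-2<-1 .
\]
This category occurs as a cluster tilting subcategory by
\cite[Theorem~1.4]{SvR}. It is not a tensor category over its semisimple
quotient, since the morphism from $0$ to $-1$ lies in all powers of the
radical.

\subsection{A remark on idempotents}\label{ss:idempotents}
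In \cite{KR08}, idempotents are required to split in $\ce$, and it is
understood that they split in $\cc$. The theorem is quoted in this form in
\cite{KL} and \cite{T}. If they do not split in $\cc$, the theorem still
applies to the idempotent completion, which is therefore equivalent to
$\cc_\ct$. Indeed, the completion is algebraic, and the direct factors of
the objects of $\ct$ form a cluster tilting subcategory: if $Y$ is a direct
factor of $X$ in \eqref{eq:triangle} and $hSY=0$, then $Y\to ST_1$ vanishes
by duality, so that $Y$ is a direct factor of $T_0$.

The completion cannot be omitted. Let $\Delta$ be the quaternion algebra
$(-1,1+t)$ over $\mathbb R[t]_{(t)}$ and let $\ce$ be the category of
lattices over $\Delta[s]/(s^2-st)$. The algebra $\Delta$ splits over
$\mathbb R[[t]]$ but not over $\mathbb R(t)$. So these lattices correspond
to the maximal Cohen-Macaulay modules over the complete node which have even
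rank on both branches. Hence $\cc$ consists of the $\mathbb Z/2$-graded
vector spaces of even total dimension. Its idempotents do not split,
although all the other hypotheses hold.

\section{Proofs}\label{s:proofs}

\subsection{Proof of the corollary}
By \cite[section~2.1]{KR07}, the category $\mod\ct$ is abelian, it contains
the modules $D\ct(x,?)$, and its projectives have injective dimension at
most one. The simple module at a vertex $x$ is the image of a morphism
$\ct(?,x)\to D\ct(x,?)$. So it is finitely presented, and hence so are the
radical powers of $\ct(?,x)$. The $n$th radical layer is spanned by the
paths of length $n$ ending at $x$. By Nakayama's lemma, the high radical
powers vanish, and we obtain a full functor $kQ\to\ind\ct$.

Let $P_\bullet$ be a minimal projective resolution of a non zero
$M\in\mod\ct$. Each indecomposable factor of $P_n$ is the source of a path
of length at least $n$ ending at a factor of $P_0$. So there is a last non
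zero term $P_n$. Then $\Ext^n(M,P_n)\neq0$, whence $n\leq1$. Thus $\mod\ct$
is hereditary. In particular, the radical of $\ct(?,x)$ is the direct sum of
the $\ct(?,y)$ over the arrows $y\to x$. By induction, $kQ\to\ind\ct$ is an
isomorphism, and the theorem applies. \qed

\subsection{Plan of the proof of the theorem}\label{ss:plan}
From now on, $\mod\ct$ is hereditary. Let $\ca$ be the dg category of
acyclic complexes of projective-injectives of $\ce$. We identify $\cc$ with
$H^0\ca$ and, through the Yoneda functor, with a full triangulated
subcategory of the derived category $\cd\ca$, closed under isomorphisms
\cite[section~4.3]{K94}.

A dg $\ct$-$\ca$-bimodule $L$ is the same as a functor from $\ct$ to the
category of dg $\ca$-modules. We call $L$ a \emph{lift} if the induced
functor $\ct\to\cd\ca$ is isomorphic to the inclusion
$\ct\subset\cc\subset\cd\ca$.

\begin{proposition}
There is a lift, and any two lifts are isomorphic in the derived category of
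dg $\ct$-$\ca$-bimodules.
\end{proposition}

After a reminder on $\cc_\ct$, we deduce the theorem from the proposition in
section~\ref{ss:proof}. We prove the proposition in section~\ref{ss:lift}.

\subsection{Reminder on the cluster category}\label{ss:reminder}
Let $P$ be a projective bimodule resolution of $S^{-2}D\ct$. The dg functor
$?\otimes_\ct P$ induces $\Phi$, and we denote it by $\Phi$ as well. Let
$\cp$ be the dg category formed by the complexes $\Phi^nX$, where $n\geq0$
and $X$ is a bounded complex over $\ct$. Then $H^0\cp\simeq\cd$. The
\emph{dg orbit category} $\cb$ has the objects of $\cp$ and the morphism
complexes
\[
\cb(X,Y)=\colim_p\bigoplus_{n\geq0}\cp(\Phi^nX,\Phi^pY),
\]
with transition maps $f\mapsto\Phi f$. Morphisms are composed by choosing
representatives which are composable in $\cp$. We have
$H^0\cb\simeq\cc_\ct$. By \cite[sections~5, 6 and~9]{K05}, the Yoneda
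functor identifies $H^0\cb$ with a triangulated subcategory of $\cd\cb$.
This defines the triangulated structure of $\cc_\ct$, for which $\pi$ is a
triangle functor.

We call an object of $\cd$ \emph{two-term} if it is the cone of a morphism
$T_1\to T_0$ of $\ct$. The objects of $\mod\ct$ and of $S\ct$ are two-term.
The following facts are well known, cf.\ \cite[section~1]{BMRRT}.

\begin{lemma}
\begin{itemize}
\item[a)] Let $G:\cd\to\cc'$ be a triangle functor which is fully faithful
on $\ct$ and satisfies $\cc'(GT,SGT')=0$ for all $T,T'\in\ct$. Then
$\cd(T,Y)\to\cc'(GT,GY)$ is bijective for $T\in\ct$ and $Y$ two-term.
\item[b)] The functor $\pi$ satisfies the hypotheses of a). Each object of
$\cc_\ct$ is isomorphic to $\pi Y$ for a two-term object $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Both spaces are the cokernel of $\ct(T,T_1)\to\ct(T,T_0)$.

b) Each indecomposable of $\cd$ has the form $S^{-n}M$ for a module $M$.
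Call $n$ its degree. Since $\cd(M,\Sigma M)\neq0$, the degree of $\Sigma M$
is $0$ or $-1$. It is $0$ if $M$ is projective, and the converse follows
from $\Ext^1(M,N)=D\cd(SN,\Sigma M)$. So $\Phi$ raises the degree by $2$ on
shifted projectives and by $1$ on the other indecomposables. Hence an orbit
either contains a module, or jumps from degree $-1$ to degree $1$ and
contains an object of $S\ct$. This proves the second claim. If $T'\in\ct$ is
indecomposable and $n\neq0$, the degree of $\Phi^nT'$ is neither $0$ nor
$1$. So $\cd(T,S^i\Phi^nT')=0$ for $i=0,1$, which proves the first claim.
\end{proof}

\subsection{The proof}\label{ss:proof}
For each lift $L$, the dg functor $F=\;?\otimes_\ct L$ from $\cp$ to dg
$\ca$-modules induces a triangle functor $\cd\to\cd\ca$. It extends the
inclusion of $\ct$ and so takes its values in $\cc$.

\medskip\noindent
\emph{Step 1. If $L$ is a lift, then so is $P\otimes_\ct L$.}
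This bimodule is the functor $T\mapsto F\Phi T$. So we have to show that
$F\Sigma$ and $S^2$ are isomorphic as functors $\ct\to\cc$. Part a) of the
lemma and the Calabi-Yau property give isomorphisms
\begin{equation}\label{eq:natural}
hF\Sigma T\cong\Sigma T\cong hS^2T
\end{equation}
which are natural in $T\in\ct$. Take $X=S^2T$ in \eqref{eq:triangle}. Since
$hST=hST_1=0$, we get an exact sequence of modules
\[
0\to T_1\to T_0\to\Sigma T\to0 .
\]
Thus $F\Sigma T$ is a cone of $T_1\to T_0$ and is isomorphic to $S^2T$. So
both of our functors take their values in $S^2\ct$. On this subcategory, $h$
is fully faithful, because $hS^2\cong\Sigma$ on $\ct$. Therefore
\eqref{eq:natural} comes from an isomorphism of functors $F\Sigma\cong S^2$.

\medskip\noindent
\emph{Step 2. For a suitable lift, $F$ factors through $\cc_\ct$.}
By the proposition, there is a lift $L_0$, which we may choose cofibrant. By
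step~1 and uniqueness, there is a quasi-isomorphism of bimodules
$u:L_0\to P\otimes_\ct L_0$. Put
\[
L=\colim\bigl(L_0\xrightarrow{\,u\,}P\otimes_\ct L_0
\xrightarrow{1\otimes u}P\otimes_\ct P\otimes_\ct L_0\to\cdots\bigr).
\]
The functor $P\otimes_\ct\,?$ preserves quasi-isomorphisms. So $L_0\to L$ is
a quasi-isomorphism and $L$ is a lift. This functor also preserves colimits,
and its effect on the sequence is to delete the first term. So the dg
bimodules $L$ and $P\otimes_\ct L$ are \emph{isomorphic}. For
$F=\;?\otimes_\ct L$, we thus have an isomorphism of dg functors
$\varphi:F\to F\Phi$. Define $\varphi^n:F\to F\Phi^n$ by $\varphi^0=1$ and
$\varphi^{n+1}_X=\varphi_{\Phi^nX}\circ\varphi^n_X$, and put
\[
\bar FX=FX,\qquad
\bar Ff=(\varphi^p_Y)^{-1}\circ Ff\circ\varphi^n_X
\quad\text{for } f\in\cp(\Phi^nX,\Phi^pY).
\]
The naturality of $\varphi$ gives $\bar F\Phi f=\bar Ff$, and the formula
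respects differentials and composition. So $\bar F$ is a dg functor from
$\cb$ to dg $\ca$-modules. The derived tensor product with this bimodule
restricts to a triangle functor $\bar F:\cc_\ct\to\cc$ with $\bar F\pi=F$.

\medskip\noindent
\emph{Step 3. The functor $\bar F$ is an equivalence.}
For $T\in\ct$ and a two-term object $Y$, consider the maps
\begin{equation}\label{eq:compare}
\cd(T,Y)\to\cc_\ct(\pi T,\pi Y)\to\cc(FT,FY).
\end{equation}
By the lemma, the first map and the composition are bijective. Hence so is
the second map. Now the objects $X$ such that
$\cc_\ct(X,Z)\to\cc(\bar FX,\bar FZ)$ is bijective for all $Z$ form a
triangulated subcategory of $\cc_\ct$. Since each object is of the form
$\pi Y$ with $Y$ two-term, this subcategory contains $\pi\ct$ and then
equals $\cc_\ct$. So $\bar F$ is fully faithful. It is essentially
surjective by \eqref{eq:triangle}. \qed

\subsection{Existence and uniqueness of the lift}\label{ss:lift}
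We prove the proposition. Bimodules are right dg modules over
$\cR=\ct^{op}\otimes\ca$. If $K$ is one, then $H^0K$ is a right module over
$R=H^0\cR=\ct^{op}\otimes\cc$, and we have
\[
H^nK(T,X)=\Hom_{\cd\ca}(S^{-n}X,K(T))=H^0K(T,S^{-n}X).
\]
So a morphism of $\cd\cR$ which is surjective or bijective in $H^0$ is so in
all degrees. Moreover, by the Yoneda lemma, $K$ is a lift iff $H^0K$ is
isomorphic to the $R$-module
\[
M:(T,X)\mapsto\cc(X,T).
\]

\begin{lemma}
The $R$-module $M$ has injective dimension at most one.
\end{lemma}

\begin{proof}
By the Calabi-Yau property, $M=DN$, where $N(T,X)=\cc(S^{-2}T,X)$. So
$\Ext^2_R(W,M)=D\Tor_2^R(W,N)$ for each module $W$. The bar complex
computing this $\Tor$-group is the directed union of the bar complexes of
the restrictions to $\cu^{op}\otimes\cc$, where $\cu\subset\ct$ is full with
finitely many objects. So it is enough to show that each such restriction of
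$N$ has projective dimension at most one. In other words, we may replace
$\ct$ by the algebra $B=\End(U)$ of an object $U\in\ct$, and $N$ by
$\cc(S^{-2}U,?)$.

The algebra $B$ is hereditary. Indeed, a right ideal is the image of
$\Hom(U,f)$ for some $f:U^n\to U$, and in $\mod\ct$, the morphism $f$ is a
split epimorphism followed by a monomorphism. Since $k$ is perfect, the
kernel $\Omega$ of $B\otimes B\to B$ is then a projective bimodule
\cite{E}. (If $\bar B$ is the semisimple quotient of $B$, each simple
bimodule is a direct factor of $V=\Hom_k(\bar B,\bar B)$, and
$\Ext^2_{B^e}(B,V)=\Ext^2_B(\bar B,\bar B)=0$.) The sequence
\[
0\to N\otimes_B\Omega\to N\otimes_kB\to N\to0
\]
is exact. Its middle term is representable, and its left term is a direct
factor of a sum of copies of the middle one.
\end{proof}

Call an $R$-module \emph{cofree} if it is a product $I=\prod_iDR(r_i,?)$ for
a family of objects $r_i$ of $R$. Such an $I$ is injective and equals $H^0E$
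for the dg module $E=\prod_iD\cR(r_i,?)$. For each dg module $K$, the map
\begin{equation}\label{eq:cofree}
H^0:\Hom_{\cd\cR}(K,E)\to\Hom_R(H^0K,I)
\end{equation}
is bijective, since both sides are $\prod_iDH^0K(r_i)$ by the Yoneda lemma.

Embed $M$ into a cofree module $I^0$. By the lemma, the cokernel $I^1$ is
injective, and so it is a direct factor of a cofree module $J$. Then
$I^1\oplus J^{\mathbb N}\cong J^{\mathbb N}$. After adding $J^{\mathbb N}$
to $I^0$ and $I^1$, we therefore have an exact sequence
\[
0\to M\to I^0\to I^1\to0
\]
with cofree terms $I^j=H^0E^j$. By \eqref{eq:cofree}, the map $I^0\to I^1$
comes from a morphism $e$ of $\cd\cR$. Form a triangle
\[
L\to E^0\xrightarrow{\,e\,}E^1\to SL .
\]
Since $e$ is surjective in $H^0$, it is surjective in $H^{-1}$. Hence
$H^0L=M$, and $L$ is a lift.

Let $K$ be another lift. By \eqref{eq:cofree}, the map $H^0K\cong M\to I^0$
comes from a morphism $K\to E^0$ whose composition with $e$ vanishes. This
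morphism factors through a morphism $K\to L$, which is bijective in $H^0$
and hence invertible. \qed

\section{Higher dimensions}\label{s:higher}

Let $d\geq3$ and $h^i=hS^i$. In section~\ref{ss:statement}, replace $S^2$ by
$S^d$ in the Calabi-Yau condition and put $\Phi=S^{-d}\Sigma$. Suppose that
$\ct$ is $d$-cluster tilting: it is functorially finite, and $X\in\ct$ iff
$h^iX=0$ for $0<i<d$. For a cluster tilting object over an algebraically
closed field, the following is \cite[Theorem~4.2]{KR08}.

\begin{theorem}
If $\mod\ct$ is hereditary and $h^{-i}T=0$ for all $T\in\ct$ and
$1\leq i\leq d-2$, then $\cc$ is triangle equivalent to $\cd/\Phi$.
\end{theorem}

\begin{proof}
In the proposition and in step~2, only the exponent of $S$ changes.

In step~1, we need a new argument for $F\Sigma T\in S^d\ct$. Choose a
projective resolution $0\to T_1\to T_0\to\Sigma T\to0$. Since
$\Sigma T=hS^dT$, it yields a morphism $\eta$ from the cone $F\Sigma T$ of
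$T_1\to T_0$ to $S^dT$ such that $h\eta$ is invertible. We have
$h^iF\Sigma T=0$ for $i=1$ and for $2-d\leq i\leq-1$, and $h^iS^dT=0$ for
$1-d\leq i\leq-1$. So the cone $W$ of $\eta$ satisfies $h^iW=0$ for
$1-d\leq i\leq0$. Hence $W=S^dT'$ for some $T'\in\ct$ with $\Sigma T'=hW=0$.
Thus $W=0$.

In step~3, we let $Y$ range over $S^{d-1}\ct$ and the $S^j\mod\ct$,
$0\leq j\leq d-2$. The functor $\Phi$ now raises the degree by $d$ on
shifted projectives and by $d-1$ on the other indecomposables. As in
section~\ref{ss:reminder}, it follows that these $Y$ meet the orbit of each
indecomposable, that $\pi$ is fully faithful on $\ct$, and that
$\Hom(\pi T,S^i\pi T')=0$ for $0<i<d$. If $Y$ is a module, the maps
\eqref{eq:compare} are bijective as before. For the other $Y$, all three
spaces vanish. So $\bar F$ is fully faithful. It is essentially surjective
because $\cc=\ct*S\ct*\cdots*S^{d-1}\ct$ by \cite[Theorem~3.1]{IY}.
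\end{proof}

\end{document}
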